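# Counting Minimal Transversals Beyond β-Acyclicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that minimal transversals can be counted by a signed sum whose constraints live on the hyperedges of the input. This gives a polynomial algorithm when an ordering of bounded β-hyperorder width is supplied, a single-exponential algorithm parameterised by nest-set width, and a quasi-polynomial algorithm when all β-cycles have bounded length. We also prove that, for each $k\ge3$, counting minimal dominating sets is #P-complete on chordal graphs whose induced suns are all $k$-suns. Unless FP = #P, this refutes a conjecture of Kanté and Uno.

## Introduction

A *transversal* of a hypergraph is a set of vertices that meets all its hyperedges. Counting the inclusion-wise minimal ones is #P-complete [14], so one looks for structural conditions that make it tractable. Bergougnoux, Capelli and Kanté [1] gave a polynomial algorithm for β-acyclic hypergraphs, and hence for the minimal dominating sets of strongly chordal graphs. The other positive results we know of rest on width measures such as clique-width or linear MIM-width [8], which are unbounded on β-acyclic hypergraphs [2].

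More is known when minimality is not required. Counting the models of a CNF formula (#SAT) is polynomial on β-acyclic formulas [2, 3]. Lanzinger [10] introduced *nest-set width* and proved that SAT is fixed-parameter tractable for it. Capelli, Carmeli, Irwin and Salvati [4] introduced the more general *β-hyperorder width* and counted models given an ordering of bounded width. Both widths equal 1 exactly on β-acyclic hypergraphs. To our knowledge, neither has been used to count minimal solutions.

**Our contributions and approach.** We extend the theorem of [1] to three larger families of hypergraphs. Write $\|\mathcal H\|$ for the sum of the sizes of the hyperedges.

**Main Theorem.** *The number of minimal transversals of a hypergraph $\mathcal H$ can be computed*

1. *in time $\|\mathcal H\|^{O(k)}$, given a vertex ordering of β-hyperorder width $k$;*
2. *in time $3^k\|\mathcal H\|^{O(1)}$, where $k$ is the nest-set width of $\mathcal H$;*
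3. *in time $\|\mathcal H\|^{O(\ell^3\log^2\|\mathcal H\|)}$, if $\mathcal H$ has no β-cycle longer than $\ell$.*

No decomposition is needed in items 2 and 3. All three items extend to weighted counts, and to sets that must meet each hyperedge a prescribed bounded number of times. The latter extension was suggested for β-acyclic hypergraphs in the conclusion of [1]. More generally, we show that minimal transversals can be counted in polynomial time on every class where #SAT is polynomial, provided the class is closed under adding singletons and twins (Theorem 3).

Kanté and Uno [9] conjectured that minimal dominating sets can be counted in polynomial time in chordal graphs with no induced $k$-sun for any $k\ge4$. The result of [1] was presented as a first step towards this conjecture. We determine the complexity for every set of allowed sun sizes.

**Main Corollary.** *Let $L\subseteq\{3,4,\dots\}$, and let $\mathcal C_L$ be the class of chordal graphs with no induced $k$-sun for any $k\notin L$. Counting minimal dominating sets on $\mathcal C_L$ is polynomial if $L=\varnothing$ and #P-complete otherwise.*

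The case $L=\varnothing$ is due to [1], and the case $L=\{3\}$ refutes the conjecture unless FP = #P. We also answer a question of [1] by showing that counting the minimal models of non-monotone β-acyclic formulas is #P-complete.

The algorithm of [1] tracks private hyperedges during dynamic programming. We instead remove the minimality condition beforehand, by inclusion–exclusion over the removable vertices. The point is that each hyperedge then forbids only polynomially many assignments. To evaluate the resulting sum we use the caching argument of [3, 4] for items 1 and 2.

For item 3 we adapt the branching method developed for independent sets in [6, 12, 7]. Lemmas 11 and 12 follow Gartland, Lokshtanov, Pilipczuk, Pilipczuk and Rzążewski [7]. Lemma 13 replaces their secondary branching and saves a logarithmic factor in the exponent. We do not obtain polynomial time in item 3.

Section 1 fixes the notation and Section 2 introduces the signed sum. Sections 3 and 4 prove the Main Theorem. Section 5 treats dominating sets and Section 6 treats non-monotone formulas.

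## 1. Definitions and notations

The cardinality of a set $X$ is $\#X$. In a graph, $N[X]$ consists of $X$ and its neighbours, and $N(X)=N[X]\setminus X$. A set is *connected* if it induces a connected subgraph. Hardness is with respect to polynomial-time Turing reductions.

### 1.1. Hypergraphs

A hypergraph $\mathcal H$ is a finite set of non-empty finite sets, its *hyperedges*. Their union is $V=V(\mathcal H)$, and $n=\#V$. The *incidence graph* joins each hyperedge to its vertices. A *β-cycle of length* $\ell\ge3$ is an induced cycle with $2\ell$ nodes in this graph, and $\mathcal H$ is *β-acyclic* if it has no β-cycle.

A non-empty $\mathcal F\subseteq\mathcal H$ is *$X$-connected* if any two of its hyperedges are linked by a sequence of hyperedges of $\mathcal F$ in which consecutive ones share a vertex of $X$.

Given an ordering $v_1,\dots,v_n$ of $V$, let $V_i=\{v_1,\dots,v_i\}$. The *β-hyperorder width* of the ordering is the least $k$ with the following property: for every $i$ and every $V_i$-connected $\mathcal F\subseteq\mathcal H$ with $v_i\in V(\mathcal F)$, the set $V(\mathcal F)\setminus V_{i-1}$ is covered by at most $k$ hyperedges of $\mathcal F$. This rephrases the definition in [4], since that set is the neighbourhood of $v_i$ in $\mathcal F$ after $v_1,\dots,v_{i-1}$ are eliminated.

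A non-empty $S\subseteq V$ is a *nest set* if the sets $e\setminus S$, for the hyperedges $e$ meeting $S$, form a chain under inclusion. A *$k$-nest ordering* is a partition $S_1,\dots,S_q$ of $V$ into sets of size at most $k$ such that each $S_p$ is a nest set once the vertices of $S_1\cup\dots\cup S_{p-1}$ are deleted. The *nest-set width* is the least $k$ for which a $k$-nest ordering exists [10].

### 1.2. Transversals

Fix a constant $d\ge1$. Given *demands* $\delta:\mathcal H\to\{1,\dots,d\}$, a *$\delta$-transversal* is a set $T\subseteq V$ with $\#(T\cap e)\ge\delta(e)$ for all $e\in\mathcal H$. A hyperedge is *tight* for $T$ if equality holds. Ordinary transversals correspond to $d=1$.

**Fact 1.** *A $\delta$-transversal is minimal if and only if each of its vertices lies in a tight hyperedge.*

Given integer weights $w(v)$, we want to compute
$$M(\mathcal H,\delta,w)=\sum_{T\text{ minimal }\delta\text{-transversal}}\ \prod_{v\in T}w(v).$$
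Hidden constants may depend on $d$. We omit from running times a polynomial factor in the bit length of the weights.

## 2. Marked transversals

A *marking* is a map $\sigma:V\to\{0,1,2\}$. It encodes the set $T_\sigma=\sigma^{-1}(\{1,2\})$ together with a subset $A_\sigma=\sigma^{-1}(1)$ of vertices declared removable. It is *admissible* if every hyperedge $e$ satisfies
$$\#(T_\sigma\cap e)>\delta(e),\qquad\text{or}\qquad \#(T_\sigma\cap e)=\delta(e)\ \text{ and }\ A_\sigma\cap e=\varnothing. \tag{1}$$
For $d=1$, this says that the values on each hyperedge add up to at least 2. Put
$$\lambda_v(0)=1,\qquad\lambda_v(1)=-w(v),\qquad\lambda_v(2)=w(v).$$

**Lemma 2.** $\displaystyle M(\mathcal H,\delta,w)=\sum_{\sigma\text{ admissible}}\ \prod_{v\in V}\lambda_v(\sigma(v)).$

*Proof.* Group the markings by $T=T_\sigma$. If $T$ is not a $\delta$-transversal, none of them is admissible. Otherwise, let $R$ be the set of vertices of $T$ that lie in no tight hyperedge. Then $\sigma$ is admissible exactly when $A_\sigma\subseteq R$, so the group contributes
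$$\prod_{v\in T}w(v)\cdot\sum_{A\subseteq R}(-1)^{\#A}.$$
The last sum is 1 if $R=\varnothing$ and 0 otherwise. Fact 1 concludes. ∎

For example, take the triangle $\{ab,bc,ca\}$ with unit demands and weights. Each two-element set has one admissible marking, of weight 1. The full vertex set has eight, and their weights cancel. The total is 3.

The lemma already reduces our problem to #SAT. The *hypergraph of a formula* consists of the variable sets of its clauses. *Adding a twin* of $v$ means inserting a new vertex into exactly the hyperedges that contain $v$.

**Theorem 3.** *Let $\mathcal C$ be a class of hypergraphs closed under adding twins and singleton hyperedges. Counting minimal transversals on $\mathcal C$ reduces in polynomial time to #SAT on formulas whose hypergraph is in $\mathcal C$.*

*Proof.* Replace each vertex by a block of $r=\lceil\log_2(n+3)\rceil$ Boolean variables. Fix $j\in\{0,\dots,n\}$. Let one string of $\{0,1\}^r$ encode the value 0, another encode 2, and $j$ further strings encode 1. Forbid each remaining string by a clause on each block.

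For each hyperedge $e$, exactly $1+j\,\#e$ encodings on its blocks have total value at most 1. Forbid each of them by a clause. The hypergraph of the resulting formula arises from $\mathcal H$ by adding singletons and then twins. Its number of models is
$$P(j)=\sum_{\sigma\text{ admissible}}j^{\#A_\sigma}.$$
The polynomial $P$ has degree at most $n$, so interpolation gives $P(-1)$. By Lemma 2, this is the number of minimal transversals. ∎

The two operations create no β-cycle in a β-acyclic hypergraph. Thus Theorem 3 and [2] give a short proof of the theorem of [1].

For our algorithms it is more convenient to keep three values. A *system* $\mathcal S$ consists of a set of variables and an indexed family of *nogoods*, which are partial maps from the variables to $\{0,1,2\}$. Let $Z(\mathcal S)$ be the sum of $\prod_v\lambda_v(\sigma(v))$ over the total assignments $\sigma$ that extend no nogood.

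The bipartite graph $G(\mathcal S)$ joins each nogood to the variables of its domain. The *components* of $\mathcal S$ are the subsystems given by the components of this graph, and $Z$ is multiplicative over them. A nogood with empty domain is a component of value 0.

For a partial assignment $\tau$, the system $\mathcal S|\tau$ is obtained by deleting the assigned variables and the nogoods that disagree with $\tau$, and restricting the other nogoods. Its graph is an induced subgraph of $G(\mathcal S)$. For a variable $v$ and a nogood $\alpha$ we have
$$Z(\mathcal S)=\sum_{a=0}^{2}\lambda_v(a)\,Z(\mathcal S|v\mapsto a), \tag{2}$$
$$Z(\mathcal S)=Z(\mathcal S-\alpha)-Z\big((\mathcal S-\alpha)|\alpha\big)\prod_{v\in\operatorname{dom}\alpha}\lambda_v(\alpha(v)). \tag{3}$$

Let $\mathcal S_{\mathcal H}$ be the system on $V$ whose nogoods are the maps $e\to\{0,1,2\}$ violating (1), for all $e\in\mathcal H$. Such a map has at most $d$ non-zero values, so there are at most $(2\#e+1)^d$ of them on $e$. With Lemma 2 we obtain the following.

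**Fact 4.** *The system $\mathcal S_{\mathcal H}$ has $\nu\le(2\|\mathcal H\|+1)^{d+1}$ nogoods, it can be built in polynomial time, and $Z(\mathcal S_{\mathcal H})=M(\mathcal H,\delta,w)$.*

## 3. Counting the minimal transversals of hypergraphs of bounded width

Fix an ordering $v_1,\dots,v_n$ of $V$.

### 3.1. Decomposition into cells

For $1\le i\le n$ and an assignment $\tau$ of $V\setminus V_i$, the *cell* $C(i,\tau)$ is the component of $\mathcal S_{\mathcal H}|\tau$ that contains $v_i$. A cell is determined by its set of nodes in $G(\mathcal S_{\mathcal H})$, and we identify it with this set.

**Lemma 5.** *Every component of $\mathcal S_{\mathcal H}$ is a cell. Every component of $C(i,\tau)|v_i\mapsto a$ is a cell or an empty nogood.*

*Proof.* Let $C'$ be a component of $C(i,\tau)|v_i\mapsto a$ that contains a variable, and let $v_j$ be its last variable. Then $C'$ is also a component of $\mathcal S_{\mathcal H}|(\tau\cup\{v_i\mapsto a\})$. The variables $v_{j+1},\dots,v_{i-1}$ lie in other components, so assigning them arbitrarily leaves $C'$ unchanged. Hence $C'$ is a cell. The first statement is proved in the same way. ∎

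For fixed $i$, call the restriction of a nogood of $\mathcal S_{\mathcal H}$ to $V\setminus V_i$ its *upper part*.

**Lemma 6.** *Let $\rho$ be a restriction of $\tau$ that extends the upper part of every nogood of $C(i,\tau)$. Then $i$ and $\rho$ determine $C(i,\tau)$.*

*Proof.* Consider the nogoods whose upper part is extended by $\rho$. They all survive in $\mathcal S_{\mathcal H}|\tau$, and they include those of the cell. So the cell is the component of $v_i$ in the system that they define on $V_i$. ∎

If $C(i,\tau)$ has nogoods, their original domains form a $V_i$-connected sub-hypergraph containing $v_i$. We call it the *support* of the cell.

**Lemma 7.** *If the ordering has β-hyperorder width $k$, there are at most $n(\nu+1)^k$ cells.*

*Proof.* Let $\mathcal F$ be the support of $C(i,\tau)$. At most $k$ of its hyperedges cover $V(\mathcal F)\setminus V_i$. Choose a nogood of the cell on each of them. The union of their upper parts can serve as $\rho$ in Lemma 6. For a cell without nogoods, take $\rho=\varnothing$. ∎

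**Lemma 8.** *A $k$-nest ordering can be found in time $2^k\|\mathcal H\|^{O(1)}$ if one exists. If $v_1,\dots,v_n$ lists its blocks in order, there are at most $3^kn(\nu+1)$ cells.*

*Proof.* Deleting vertices from the hypergraph and from the blocks preserves a $k$-nest ordering [10]. It therefore suffices to find and delete nest sets of size at most $k$ repeatedly.

To find one, try every starting set $S=\{v\}$. If $S$ is not a nest set, two hyperedges $e,f$ meeting $S$ are incomparable outside $S$. Every nest set containing $S$ then contains $e\setminus f$ or $f\setminus e$. Branch on which of the two to add, and stop when $\#S>k$. Each step enlarges $S$, so the depth is at most $k$.

Now put $P_p=S_1\cup\dots\cup S_p$. We claim that every $P_p$-connected $\mathcal F$ has a hyperedge containing $V(\mathcal F)\setminus P_p$. For $p=0$, the family $\mathcal F$ is a single hyperedge.

For $p>0$, split $\mathcal F$ into its maximal $P_{p-1}$-connected parts $\mathcal F_j$. By induction there is $f_j\in\mathcal F_j$ containing $V(\mathcal F_j)\setminus P_{p-1}$. If there is one part, we are done. Otherwise each part shares a vertex of $S_p$ with another part, so each $f_j$ meets $S_p$. The sets $f_j\setminus P_p$ then form a chain, and the largest one proves the claim.

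Let $v_i\in S_p$. The support of $C(i,\tau)$ is $P_p$-connected, so the claim gives a hyperedge $f$ of the support. In Lemma 6 we may take for $\rho$ the restriction of $\tau$ to $(f\setminus P_p)\cup(S_p\setminus V_i)$. This is determined by a nogood on $f$ and at most $k$ further values. ∎

### 3.2. The algorithm

The algorithm returns the product of $\mathsf{Value}(C)$ over the components $C$ of $\mathcal S_{\mathcal H}$.

> **Procedure** $\mathsf{Value}(C)$
> 1. If $C$ is an empty nogood, return 0.
> 2. If a value is stored for $C$, return it.
> 3. Let $v$ be the last variable of $C$.
> 4. Store and return $\sum_{a=0}^2\lambda_v(a)\prod_{C'}\mathsf{Value}(C')$, where $C'$ ranges over the components of $C|v\mapsto a$.

Correctness follows from (2). By Lemma 5 only cells are stored, and each requires polynomial work. Every stored value has absolute value at most $\prod_v(1+2|w(v)|)$, so its bit length is polynomial. Fact 4 and Lemmas 7 and 8 give the following.

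**Theorem 9 (Main Theorem, items 1 and 2).** *The number $M(\mathcal H,\delta,w)$ can be computed in time $\|\mathcal H\|^{O(k)}$ given an ordering of β-hyperorder width $k$. It can be computed in time $3^k\|\mathcal H\|^{O(1)}$ if $\mathcal H$ has nest-set width $k$.*

One can also count the minimal $\delta$-transversals of a given size that contain a set $R$ and avoid a disjoint set $F$. Give weight 0 to the vertices of $F$, weight $xy$ to those of $R$ and weight $x$ to the others, and interpolate in $x$ and $y$.

## 4. Counting the minimal transversals of hypergraphs with short β-cycles

Suppose that $\mathcal H$ has no β-cycle longer than $\ell\ge3$, and put $t=2\ell$. The graph $G(\mathcal S_{\mathcal H})$ arises from the incidence graph by duplicating nodes. An induced cycle with more than four nodes contains no two nodes with the same neighbourhood. Hence every graph in this section is bipartite and has no induced cycle with more than $t$ nodes.

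For a path $W$, let $W^\circ$ denote its set of inner nodes.

**Fact 10.** *If $W$ is an induced path with $t$ nodes, no connected set disjoint from $N[W^\circ]$ contains a neighbour of each end of $W$.*

Indeed, a shortest path between the ends through such a set would close an induced cycle with more than $t$ nodes.

### 4.1. Separators, cores and links

We use the following result of Chudnovsky, Pilipczuk, Pilipczuk and Thomassé [5], in the form stated in [7].

**Separator theorem.** *Let $G$ be a graph with $g$ nodes and no induced cycle longer than $t$. One can find in polynomial time a connected set $Q$ with $\#Q\le t$ such that every component of $G-N[Q]$ has at most $g/2$ nodes.*

A set $Q$ *splits* an ordered triple of nodes if no two of its entries lie in the same component of $G-N[Q]$.

**Lemma 11.** *In a connected graph $G$ with $g$ nodes, one can find in polynomial time one of the following:*

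- *(a) a connected set $Q$ with $\#Q\le5t$ that splits at least $g^3/20$ triples;*
- *(b) connected sets $A$ and $B$, each of size at least $g/5$, at distance more than $t$.*

*Proof.* Suppose that all components of $G-N[Q]$ have size at most $g/2$, and all but one have size at most $2g/5$. Choosing the entries one at a time gives at least $g\cdot\frac g2\cdot\frac g{10}$ split triples.

Let $Q_1$ be given by the separator theorem. By the above, we may assume that two components of $G-N[Q_1]$ have more than $2g/5$ nodes. Let $D$ be one of them, and apply the theorem to $G[D]$ to obtain $Q_2$.

If $Q_1$ and $Q_2$ are at distance at most $3t$, let $Q$ be their union together with a shortest path between them. The components of $G-N[Q]$ inside $D$ have size at most $g/4$. At most one other component exceeds $2g/5$, so (a) holds.

Otherwise put $A=V(G)\setminus D$. This set is connected and has size at least $g/2$. As $N(D)\subseteq N(Q_1)$, the set $Y=N[Q_2]$ is at distance at least $3t-1$ from $A$.

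We claim that all nodes of $N(A)$ lie in a single component $D_0$ of $G[D]-Y$. If not, an induced path $P$ of $G[D]$ joins two of them through a node $y\in Y$. Let $W$ be a subpath of $P$ with $t$ nodes that starts at $y$. It is at distance at least $2t$ from $A$, so the set $A\cup(P\setminus W)$ contradicts Fact 10.

The set $B=D\setminus D_0$ is connected and has size at least $\#D/2>g/5$. Every path from $A$ to $B$ meets $Y$, so (b) holds. ∎

A *core* of a triple $(u_1,u_2,u_3)$ is a set $K$ that induces a tree and is the union of three paths $P_1,P_2,P_3$ with at most $t$ nodes each. The paths start at a common node $m$ and are otherwise disjoint. For each $i$, we require one of the following:

- $P_i$ ends at $u_i$;
- $P_i$ has exactly $t$ nodes, and its last node $y_i$ is joined to $u_i$ by a path $R_i$ whose other nodes avoid $N[K\setminus\{y_i\}]$.

Cores can be listed in time $g^{O(t)}$. A core in an induced subgraph is also a core in $G$.

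**Lemma 12.** *In a connected graph every triple has a core. If a connected set $Q$ splits the triple, then $N[Q]$ meets all its cores.*

*Proof.* Take a minimal connected set containing the triple. Each node of it is an entry of the triple or a cut node. Hence each node of a block is an entry or separates an entry from that block, and distinct nodes account for distinct entries. So blocks have at most three nodes. As the graph is bipartite, the set induces a tree. Truncating the three paths from the median of the triple to at most $t$ nodes gives a core.

Suppose that a core $K$ avoids $N[Q]$. It lies in one component of $G-N[Q]$, and two entries, say $u_1$ and $u_2$, lie outside this component. So $P_1$ and $P_2$ have $t$ nodes, and both $R_1$ and $R_2$ meet $N[Q]$. The set
$$(R_1\setminus\{y_1\})\cup Q\cup R_2\cup(P_2\setminus\{m\})$$
is connected, avoids $N[P_1^\circ]$, and contains neighbours of $y_1$ and of $m$. This contradicts Fact 10. ∎

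Now let $A$ and $B$ be as in (b). A *link* is an induced path $W=x_1\dots x_t$ such that:

- $A\cup B$ avoids $N[W^\circ]$;
- $x_1$ has a neighbour in $A$;
- $x_t$ has a neighbour in the component $R_W$ of $G-N[W^\circ]$ that contains $B$.

By Fact 10, the set $A$ lies in a component of $G-N[W^\circ]$ other than $R_W$.

**Lemma 13.** *The node set of every path from $A$ to $B$ contains a link. For any two links $W$ and $W'$, the set $N[W]$ meets $W'$.*

*Proof.* Let $x_1$ be the last node of the path in $N[A]$. Take a shortest path from $x_1$ to $B$ within the remaining nodes of the path. It is induced and has more than $t$ nodes. Its first $t$ nodes form a path $W$ such that $N[W^\circ]$ avoids $A$ and lies within distance $t$ of $A$. Thus $N[W^\circ]$ also avoids $B$, and $W$ is a link.

Suppose that $N[W]\cap W'=\varnothing$. Then $A\cup W'$ lies in one component of $G-N[W^\circ]$, and this component is not $R_W$. So $R_W$ avoids $N[W']$. The connected set $A\cup W\cup R_W$ therefore avoids $N[W'^{\circ}]$. It contains $B$, so $A\subseteq R_{W'}$, a contradiction. ∎

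### 4.2. The algorithm

To *branch* at a node $x$ of $G(\mathcal S)$ is to apply (2) or (3) at $x$. This produces at most three systems, none of which contains $x$. A set of nodes is *destroyed* in a branch if one of its nodes is deleted.

**Lemma 14.** *Let $\mathcal B_1,\dots,\mathcal B_r$ be families of node sets, and suppose that $N[x]$ meets at least a fraction $\gamma$ of the members of each. Every branch at $x$, with at most one exception, destroys at least a fraction $\gamma/2$ of each of at least $r/2$ families.*

*Proof.* If $x$ is a nogood, the second branch of (3) deletes all of $N[x]$.

Let $x$ be a variable. A set that meets $N[x]$ survives $x\mapsto a$ for at most one value $a$, because it contains either $x$ or a nogood prescribing a value for $x$. So, in each family, at most one value preserves more than half of the members meeting $N[x]$. At most one value does this for more than $r/2$ families. ∎

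We call the non-exceptional branches *productive*. The algorithm evaluates components separately, and evaluates single nodes directly. On a connected system with $s\ge2$ nodes, it runs the following two phases and then recurses on the components at each leaf.

*First phase.* While the current graph has a component $G'$ with more than $s/2$ nodes, apply Lemma 11 to $G'$. In case (b), go to the second phase.

In case (a), the set $Q$ splits at least $s^3/160$ triples. By Lemma 12 and averaging, some $x\in Q$ has the following property: for at least $s^3/(800t)$ triples of $G'$, the set $N[x]$ meets at least a fraction $1/(5t)$ of their cores. Branch at $x$.

Consider the potential
$$\Phi=\sum_{\text{triples}}\ln\big(1+\text{number of cores in the current graph}\big).$$
It starts at $O(ts^3\log s)$ and never increases. If a triple has a core and loses a fraction $\varepsilon$ of its cores, its term drops by at least $\varepsilon/2$. By Lemma 14, a productive branch lowers $\Phi$ by $\Omega(s^3/t^2)$. Hence a root-to-leaf path has $O(t^3\log s)$ productive branches in this phase.

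*Second phase.* Fix $G'$, $A$ and $B$, and list the at most $s^t$ links of $G'$. While some link $W$ survives, Lemma 13 gives $x\in W$ such that $N[x]$ meets at least a fraction $1/t$ of the surviving links. Branch at $x$. By Lemma 14, a root-to-leaf path has $O(t^2\log s)$ productive branches in this phase. When no link survives, Lemma 13 shows that no component meets both $A$ and $B$.

At every leaf, all components have at most $4s/5$ nodes. The branching tree has depth at most $s$, and each of its nodes has at most one unproductive child. It therefore has size $s^{O(t^3\log s)}$. The recursion on components has $O(\log s)$ levels, so the total time is $s^{O(t^3\log^2s)}$. Fact 4 gives the following.

**Theorem 15 (Main Theorem, item 3).** *If $\mathcal H$ has no β-cycle longer than $\ell$, then $M(\mathcal H,\delta,w)$ can be computed in time $\|\mathcal H\|^{O(\ell^3\log^2\|\mathcal H\|)}$.*

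## 5. Applications to the counting of dominating sets

The dominating sets of a graph $G$ are the transversals of $\mathcal N[G]=\{N[v]:v\in V(G)\}$. For $k\ge3$, a *$k$-sun* consists of a clique $a_1,\dots,a_k$ and $k$ pairwise non-adjacent *tips*. The $i$-th tip is adjacent exactly to $a_i$ and $a_{i+1}$, with indices modulo $k$.

A chordal graph without induced suns is *strongly chordal*, and then $\mathcal N[G]$ is β-acyclic (see [1]). By Theorem 9, for each fixed $d$, one can count in polynomial time the minimal sets that meet every closed neighbourhood of such a graph at least $d$ times.

In split graphs, suns of bounded size can be allowed at quasi-polynomial cost.

**Corollary 16.** *Fix $\ell$. The minimal dominating sets of an $n$-vertex split graph with no induced $k$-sun for any $k>\ell$ can be counted in time $n^{O(\log^2n)}$.*

*Proof.* Let $K$ be the clique and $I$ the independent set. Take two copies $v,v'$ of each vertex, and join $u$ to $v'$ when $u\in N[v]$. This graph contains the incidence graph of $\mathcal N[G]$ as an induced subgraph. Let $C$ be an induced cycle in it with at least six nodes.

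Suppose that $C$ meets both $K$ and $K'$. These sets are complete to each other, so $C$ has at most four nodes in $K\cup K'$, and at most four edges of $C$ leave $K\cup K'$. Every other node of $C$ is incident with one of these edges. Thus $\#C\le8$.

Otherwise, by symmetry, $C$ avoids $K'$. Then it also avoids $I$, so it alternates between $K$ and $I'$ and gives an induced sun. Hence the β-cycles of $\mathcal N[G]$ have length at most $\max(\ell,4)$, and Theorem 15 applies. ∎

We now show that, in chordal graphs, any single sun size is enough for hardness.

### 5.1. The construction

Fix $k\ge3$ and put $j=k-3$. Let $\Gamma_0$ be a bipartite graph with sides $U,W$ and edges $u_iw_i$ for $1\le i\le m$. The $u_i$ need not be distinct, nor the $w_i$. Let $J$ be the intersection graph of the following closed intervals, where $1\le i\le m$.

| Vertices | Interval |
|---|---|
| each $u\in U$ | $[0,m]$ |
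| $x_i$ | $[0,i]$ |
| $c_{i,1},\dots,c_{i,j}$ | $\{i\}$ |
| $z_i,\ z_i'$ | $[i,m+i]$ |
| $d_{i,1},\dots,d_{i,j}$ | $\{m+i\}$ |
| $y_i$ | $[m+i,2m+1]$ |
| each $w\in W$ | $[m+1,2m+1]$ |

Let $\Gamma$ be the spanning subgraph of $J$ whose edges are those of the paths
$$\Pi_i=u_i\,x_i\,c_{i,1}\cdots c_{i,j}\,z_i\,z_i'\,d_{i,1}\cdots d_{i,j}\,y_i\,w_i .$$
Each $\Pi_i$ has $2j+5$ edges.

Given positive integers $a,b$, put $q_e=a$ if $e=u_ix_i$ for some $i$, and $q_e=b$ for the other edges of $\Gamma$. Obtain $G_{a,b}$ from $J$ as follows:

- attach a pendant vertex to every vertex of $J$;
- for every edge $e$ of $\Gamma$, add a clique $B_e$ of size $q_e$ that is complete to the two ends of $e$.

All added vertices are simplicial, so $G_{a,b}$ is chordal.

**Lemma 17.** *Every induced sun of $G_{a,b}$ is a $k$-sun.*

*Proof.* Let $K$ be the clique of an induced $s$-sun. Its vertices are not simplicial, so they are intervals, and they share an integer point $p$. The construction is symmetric under $x\mapsto2m+1-x$, so we may assume $p\le m$.

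The edges of $\Gamma$ between intervals containing $p$ are:

- the edges $u_ix_i$ with $i\ge p$;
- the edges $z_iz_i'$ with $i\le p$;
- if $p\ge1$, the edges of the segment $\Lambda=x_p\,c_{p,1}\cdots c_{p,j}\,z_p$.

They form a forest in which each tree contains at most one vertex of $U$.

Each tip either lies in some $B_e$ or is an interval. An interval tip does not contain $p$, since it is not adjacent to all of $K$. Two intervals on the same side of $p$ have nested neighbourhoods in $K$. So there is at most one interval tip on each side of $p$. There is at least one interval tip, since otherwise the cyclic order of $K$ would be a cycle in the forest.

Cut the cyclic order of $K$ at the interval tips. This leaves one or two paths of the forest, which we call *arcs*. As $s\ge3$, some arc has at least two vertices. Let $v$ be an end of such an arc and $v'$ its neighbour on the arc. The interval tip at $v$ meets $v$ and misses $v'$, so the interval $v$ is not contained in $v'$.

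By the table, only three cases remain:

- $v=u_i$ and $v'=x_i$;
- $v=x_p$ and $v'$ is its neighbour on $\Lambda$;
- $v=z_p$ and $v'$ is its neighbour on $\Lambda$.

Hence the arc is $\Lambda$ or $u_p\Lambda$. Both contain $x_p$, so any second arc is a single vertex. The interval tip at $z_p=[p,m+p]$ lies to the right of $p$.

If the arc is $\Lambda$, the interval tip at $x_p=[0,p]$ lies to the left of $p$. There are then two arcs, and $s=(j+2)+1=k$.

If the arc is $u_p\Lambda$, the interval tip at $u_p$ misses $[0,p]$, so it lies to the right of $p$. It is therefore the tip at $z_p$. The arc is then all of $K$, and $s=j+3=k$. ∎

**Lemma 18.** *The number of minimal dominating sets of $G_{a,b}$ is*
$$F(a,b)=\sum_{Y\subseteq V(J)}\ \prod_{e\in E(\Gamma),\ e\subseteq Y}q_e .$$

*Proof.* Let $D$ be a minimal dominating set, and put $Y=V(J)\setminus D$. The pendant vertex at $v$ belongs to $D$ exactly when $v\in Y$. If an end of $e$ is in $D$, its closed neighbourhood contains that of every vertex of $B_e$, so $D\cap B_e=\varnothing$. If $e\subseteq Y$, then $D$ contains exactly one vertex of $B_e$.

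Conversely, any set built in this way from some $Y$ is dominating. It is minimal, because each chosen vertex of $J$ is the only one to dominate its pendant vertex, and each other chosen vertex is the only one to dominate itself. ∎

### 5.2. The dichotomy

**Theorem 19.** *For every $k\ge3$, counting minimal dominating sets is #P-complete on chordal graphs whose induced suns are all $k$-suns.*

*Proof.* Membership in #P is clear. We reduce from counting the independent sets of a bipartite graph $\Gamma_0$, which is #P-complete [13], by the standard interpolation method (see [14]).

The polynomial $F$ has degree at most $m(2j+5)$. By Lemmas 17 and 18, an oracle evaluates it at positive integers, so we can compute $F(0,-1)$.

Index the rows and columns of
$$T_q=\begin{pmatrix}1&1\\1&q\end{pmatrix}$$
by "not in $Y$" and "in $Y$". Since $T_{-1}^2=2I$, summing over the inner vertices of $\Pi_i$ yields
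$$T_0\,T_{-1}^{\,2j+4}=2^{j+2}\,T_0 .$$
The matrix $T_0$ forbids having both $u_i$ and $w_i$ in $Y$. Thus $F(0,-1)$ equals $2^{(j+2)m}$ times the number of independent sets of $\Gamma_0$. ∎

The Main Corollary follows. If $L=\varnothing$, apply [1] or Theorem 9. Otherwise, apply Theorem 19 with any $k\in L$.

## 6. Non-monotone formulas

Minimal transversals are the minimal models of monotone formulas. Here a model is *minimal* if its set of true variables is inclusion-wise minimal among models. Monotonicity cannot be dropped from the Main Theorem, even at width 1.

**Theorem 20.** *Counting the minimal models of a β-acyclic CNF formula is #P-complete.*

*Proof.* Satisfiability is polynomial on β-acyclic formulas [11], and assigning variables preserves β-acyclicity. So minimality of a model can be tested in polynomial time, and the problem is in #P.

Let $\varphi$ have variables $x_1,\dots,x_n$ and clauses $C_1,\dots,C_m$, with no variable repeated in a clause. Let $\pi_j$ be the binary expansion of $j$ on $r=\lceil\log_2(m+1)\rceil$ bits, followed by its complement. These strings are pairwise incomparable, and all lie strictly below the all-ones string $\mathbf 1$.

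Introduce variables $x_1',\dots,x_n'$ and a block $Y$ of $2r$ variables. Let $\psi$ consist of:

- two clauses expressing $x_i\ne x_i'$, for each $i$;
- a clause expressing $Y\ne\pi$, for each of the $O(m^2)$ strings $\pi\notin\{\mathbf 1,\pi_1,\dots,\pi_m\}$;
- a clause expressing "$Y\ne\pi_j$ or $l$ is false", for each $j$ and each literal $l$ of $C_j$.

The hyperedges of $\psi$ have the forms $\{x_i,x_i'\}$, $Y$ and $Y\cup\{x_i\}$. Listing the $x_i'$, then the $x_i$, then $Y$ gives a 1-nest ordering, so $\psi$ is β-acyclic.

Comparable models of $\psi$ agree on all $x_i$ and $x_i'$. Given these values, $Y$ may be $\mathbf 1$ or any $\pi_j$ such that $C_j$ is falsified. A model of $\varphi$ therefore yields one minimal model of $\psi$, and any other assignment yields one for each falsified clause. Hence the number of minimal models of $\psi$ is the number of models of $\varphi$ plus $\sum_j2^{\,n-\#C_j}$. ∎

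## 7. Conclusion

By Theorem 3, counting minimal transversals is no harder than #SAT on any class closed under twins and singletons. In contrast, the results of [1] extend neither to non-monotone formulas nor to chordal graphs with one allowed sun size, unless FP = #P.

Two questions remain open. Can minimal transversals be counted in polynomial time when β-cycles have bounded length? We do not know this even when all β-cycles have length 3. Can item 1 of the Main Theorem be achieved without being given the ordering?
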